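# A short proof of the Radon inversion formula in superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guzmán Adán, Sabadini and Sommen proved an inversion formula for the Radon transform on $\mathbb R^{m|2n}$ that holds in every superdimension $M=m-2n$. We give a short, self-contained proof with no case distinctions. Its main step is one substitution in a one-dimensional integral. The same computation gives their plane wave decomposition of the delta distribution and their explicit inversion formulas. It also extends both to odd negative $M$, the case they left open.

## 1. Known results and what is new

The super Radon transform $R$ was introduced by De Bie [DB] and written as an integral over hyperplanes by Coulembier, De Bie and Sommen [CDS]. The main theorem of Guzmán Adán, Sabadini and Sommen [GSS] inverts it. The notation is recalled in Section 2.

**Theorem 1** ([GSS, Theorem 7]). *Let $m\ge1$, $n\ge0$ and $M=m-2n$. Every Schwartz superfunction $\phi$ on $\mathbb R^{m|2n}$ satisfies*
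$$(-\Delta)^{\frac{M-1}{2}}R^*R\phi=2^M\pi^{M-1}\phi .$$

The proof in [GSS] is the only one I know of. It identifies the convolution kernel of $R^*R$ with a multiple of a fundamental solution of $(-\Delta)^{(M-1)/2}$, and it uses:

- the residues of the superdistribution $|\mathbf x|^\lambda$ (their Theorem 1);
- fundamental solutions of fractional super Laplacians, obtained from an ansatz and a hypergeometric identity (Theorem 6, Lemma 2);
- the super Funk–Hecke theorem for a normalised fermionic integral (Theorem 9, Lemma 3);
- a plane wave expansion of $|\mathbf x|^{-1}$, derived in two cases from the classical expansion of $|x|^\lambda$ (Theorem 8).

**The new proof** (Section 3) uses none of these, and does not use the classical Radon inversion formula either. It follows the familiar Fourier argument for $n=0$ (see [He, Ch. I]). The obstacle to that argument is that polar coordinates in superspace, with radial weight $r^{M-1}$, lead to divergences and boundary terms when $M\le0$. But $R^*R$ involves only the weight $r^0$. For that weight the polar formula holds in every superdimension, with absolutely convergent integrals.

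**A further result** (Section 4, not needed for Theorem 1). For $M\notin\{-1,-3,\dots\}$, Theorems 4 and 5 of [GSS] give a plane wave decomposition of $\delta$ and explicit inversion formulas. Their proofs use either the expansion of the super Cauchy kernel from [G] or a case-by-case Funk–Hecke computation. We obtain these formulas for all $M\in\mathbb Z$. To my knowledge, the odd negative case is new.

**Credit.** The Fourier facts in Lemma 1 are essentially those of [DB] and [CDS]; we reprove them. Radial integration formulas related to Lemma 2 appear in [DS, CDS], and boundary terms in super polar coordinates are studied in [AP]. The analytic continuation in Section 4 follows the method of Gel'fand and Shilov [GS].

## 2. Definitions

We use the normalisations of [GSS]. Write $\mathbf x=(x,\theta)$ and $\mathbf w=(w,\eta)$, where $x,w\in\mathbb R^m$ and $\theta_1,\dots,\theta_{2n},\eta_1,\dots,\eta_{2n}$ all anticommute. A Schwartz superfunction is a polynomial in the odd variables with coefficients in $\mathcal S(\mathbb R^m)$. Put
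$$q=\sum_{l=1}^n\eta_{2l-1}\eta_{2l},\qquad \beta(\theta,\eta)=-\frac12\sum_{l=1}^n(\theta_{2l-1}\eta_{2l}-\theta_{2l}\eta_{2l-1}),$$
$$\langle\mathbf x,\mathbf w\rangle=x\cdot w+\beta(\theta,\eta),\qquad |\mathbf w|^2=\langle\mathbf w,\mathbf w\rangle=|w|^2-q .$$
The Berezin integral is $\int d\theta=\pi^{-n}\partial_{\theta_{2n}}\cdots\partial_{\theta_1}$, and $d\mathbf x=dx\,d\theta$.

For a smooth function or distribution $f$ and an even nilpotent $\nu$, the expression $f(t+\nu)$ means the finite sum $\sum_j f^{(j)}(t)\nu^j/j!$. In particular, with $(c)_j=c(c+1)\cdots(c+j-1)$,
$$|\mathbf w|^{2a}=\sum_{j=0}^n\frac{(-a)_j}{j!}\,q^j\,|w|^{2a-2j}\qquad(w\neq0).\tag{1}$$
Taylor expansion respects products, so $|\mathbf w|^{2a}|\mathbf w|^{2b}=|\mathbf w|^{2a+2b}$ for $w\ne0$.

The supersphere integral (always taken in $\mathbf w$), the Radon transform and its dual are
$$\int_{\mathbb S}F=2\int\delta(1-|\mathbf w|^2)F(\mathbf w)\,d\mathbf w,$$
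$$R\phi(\mathbf w,p)=\int\delta(\langle\mathbf x,\mathbf w\rangle-p)\,\phi(\mathbf x)\,d\mathbf x\quad(w\ne0),\qquad R^*\psi(\mathbf x)=\int_{\mathbb S}\psi(\mathbf w,\langle\mathbf x,\mathbf w\rangle).$$

The super Laplacian is $\Delta=\Delta_x+\Delta_\theta$, where $\Delta_\theta=-4\sum_l\partial_{\theta_{2l-1}}\partial_{\theta_{2l}}$. Its powers are
$$(-\Delta)^a=\sum_{j=0}^n\frac{(-a)_j}{j!}\,(-\Delta_x)^{a-j}\Delta_\theta^j,\tag{2}$$
where $(-\Delta_x)^a$ is the Fourier multiplier $|w|^{2a}$.

Since $R^*R\phi$ need not be Schwartz, we spell this multiplier out. Let $\mathcal A\subset L^1(\mathbb R^m)$ be the span of the functions $|w|^b\psi(w)$ with $b>-m$ and $\psi\in\mathcal S(\mathbb R^m)$. For $g\in\mathcal A$,
$$(-\Delta_x)^a\int e^{ix\cdot w}g(w)\,dw=\mathrm{f.p.}\!\int e^{ix\cdot w}|w|^{2a}g(w)\,dw .\tag{3}$$
Here f.p. is Hadamard's finite part: the constant term in the expansion of $\int_{|w|>\varepsilon}$ in powers of $\varepsilon$ and $\log\varepsilon$, as $\varepsilon\to0$. It exists by Taylor's formula. It is linear, and it equals the ordinary integral when the integrand is integrable.

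For Schwartz $g$ and $2a\notin-m-2\mathbb N_0$, the finite part is the analytic continuation in $a$ from $2a>-m$ [GS, Ch. I, §3]. So on Schwartz functions, (3) is exactly the Riesz potential by which [GSS] define $(-\Delta_x)^a$. Beyond Schwartz functions, [GSS] compute by adding exponents, and (3) is that rule made precise. The remark at the end of the paper says more about this.

## 3. Proof of Theorem 1

Let $\hat\phi(\mathbf w)=\int e^{-i\langle\mathbf x,\mathbf w\rangle}\phi(\mathbf x)\,d\mathbf x$. This is again a Schwartz superfunction.

**Lemma 1.**

(a) $\displaystyle\int e^{i\langle\mathbf x,\mathbf w\rangle}\hat\phi(\mathbf w)\,d\mathbf w=(2\pi)^M\phi(\mathbf x)$.

(b) *If $g(\mathbf w)$ has coefficients in $\mathcal A$, then*
$$(-\Delta)^a\int e^{i\langle\mathbf x,\mathbf w\rangle}g(\mathbf w)\,d\mathbf w=\mathrm{f.p.}\!\int e^{i\langle\mathbf x,\mathbf w\rangle}|\mathbf w|^{2a}g(\mathbf w)\,d\mathbf w .$$

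(c) $\displaystyle R\phi(\mathbf w,p)=\frac1{2\pi}\int_{\mathbb R}e^{irp}\hat\phi(r\mathbf w)\,dr$, *also when $p$ has an even nilpotent part.*

*Proof.* Expanding the exponential gives
$$e^{i\beta(\theta,\eta)}=\prod_{l=1}^n\Big(1-\tfrac i2(\theta_{2l-1}\eta_{2l}-\theta_{2l}\eta_{2l-1})+\tfrac14\theta_{2l-1}\theta_{2l}\eta_{2l-1}\eta_{2l}\Big).$$
From this we read off
$$\int e^{i\beta}\,d\eta=(2\pi)^{-2n}\,\pi^n\theta_1\cdots\theta_{2n},\qquad \Delta_\theta e^{i\beta}=q\,e^{i\beta}.\tag{4}$$

(a) The product $\pi^n\theta_1\cdots\theta_{2n}$ is the odd delta function:
$$\int\pi^n(\theta_1-\theta_1')\cdots(\theta_{2n}-\theta'_{2n})\,u(\theta')\,d\theta'=u(\theta).$$
Indeed, $(\theta_l-\theta_l')^2=0$ lets us replace $u(\theta')$ by $u(\theta)$. So (a) follows from the first identity in (4) and Fourier inversion on $\mathbb R^m$.

(b) By (3) and the second identity in (4), the $j$-th term of (2) multiplies the integrand by the $j$-th term of (1). Sum over $j$.

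(c) By Fubini's theorem and Fourier inversion in $p$,
$$\int\delta(x\cdot w-p)\,\phi\,dx=\frac1{2\pi}\int_{\mathbb R}e^{irp}\Big(\int e^{-irx\cdot w}\phi\,dx\Big)dr .$$
A nilpotent shift $p\mapsto p+\nu$ multiplies the integrand on the right by $e^{ir\nu}$. Shift by $-\beta(\theta,\eta)$ and integrate over $\theta$. ∎

**Lemma 2.** *For every Schwartz superfunction $F$ and $\operatorname{Re}z>0$,*
$$\int_0^\infty r^{z-1}\Big(\int_{\mathbb S}F(r\mathbf w)\Big)dr=\int|\mathbf w|^{z-M}F(\mathbf w)\,d\mathbf w .$$

*Proof.* For $0\le j\le n$ define the even Schwartz function
$$f_j(\rho)=\int_{S^{m-1}}\int\frac{q^j}{j!}F(\rho\omega,\eta)\,d\eta\,d\omega\qquad(\rho\in\mathbb R),$$
where $S^0$ carries counting measure. Only the part of $F$ of degree $2n-2j$ in $\eta$ contributes to $f_j$. Replacing $\eta$ by $r\eta$ in $F$ therefore multiplies $f_j$ by $r^{2n-2j}$.

Expand $\delta(1-|\mathbf w|^2)=\sum_j\frac{q^j}{j!}\delta^{(j)}(1-|w|^2)$ and put $w=\sqrt t\,\omega$, so that $2\,dw=t^{m/2-1}dt\,d\omega$. This gives
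$$\int_{\mathbb S}F(r\mathbf w)=\sum_{j=0}^n r^{2n-2j}\,\partial_t^j\Big[t^{m/2-1}f_j(r\sqrt t)\Big]_{t=1},\tag{5}$$
which is an even Schwartz function of $r\in\mathbb R$.

Multiply by $r^{z-1}$ and integrate over $r>0$. Since $f_j$ is Schwartz, we may integrate before differentiating in $t$. After the substitution $\rho=r\sqrt t$, the whole dependence on $t$ is the factor $t^{(M-z)/2+j-1}$. Its $j$-th derivative at $t=1$ is $\big(\frac{M-z}2\big)_j$. So the left side of the lemma equals
$$\sum_{j=0}^n\Big(\frac{M-z}{2}\Big)_j\int_0^\infty\rho^{\,z+2n-2j-1}f_j(\rho)\,d\rho .\tag{6}$$
By (1) and ordinary polar coordinates on $\mathbb R^m$, the right side also equals (6). All these integrals converge absolutely, because $j\le n$ and $\operatorname{Re}z>0$. ∎

**Proof of Theorem 1.** Regard $\mathbf x$ as a parameter and put
$$F(\mathbf w)=e^{i\langle\mathbf x,\mathbf w\rangle}\hat\phi(\mathbf w).\tag{7}$$
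By Lemma 1(c), $R\phi(\mathbf w,\langle\mathbf x,\mathbf w\rangle)=\frac1{2\pi}\int_{\mathbb R}F(r\mathbf w)\,dr$.

Apply $\int_{\mathbb S}$. It commutes with the $r$-integral, because it involves only finitely many derivatives on $|w|=1$, and there all derivatives of $F(r\mathbf w)$ decay rapidly and uniformly as $|r|\to\infty$. The evenness of (5) and Lemma 2 with $z=1$ give
$$R^*R\phi(\mathbf x)=\frac1\pi\int e^{i\langle\mathbf x,\mathbf w\rangle}\,|\mathbf w|^{1-M}\hat\phi(\mathbf w)\,d\mathbf w .\tag{8}$$

The powers of $|w|$ in $|\mathbf w|^{1-M}$ have exponents $1-M-2j\ge1-m$, so Lemma 1(b) applies. Since $|\mathbf w|^{M-1}|\mathbf w|^{1-M}=1$, parts (b) and (a) give
$$(-\Delta)^{\frac{M-1}2}R^*R\phi(\mathbf x)=\frac1\pi\int e^{i\langle\mathbf x,\mathbf w\rangle}\hat\phi(\mathbf w)\,d\mathbf w=2^M\pi^{M-1}\phi(\mathbf x).\qquad∎$$

## 4. Plane waves and explicit inversion for every $M$

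Define a tempered distribution on $\mathbb R$ by
$$\kappa_M(p)=\begin{cases}(-1)^{M/2}(M-1)!\;p^{-M},&M=2,4,\dots,\\[3pt] (-1)^{(M-1)/2}\,\pi\,\delta^{(M-1)}(p),&M=1,3,\dots,\\[3pt] (-1)^{(M-1)/2}\dfrac{\pi}{2\,|M|!}\,|p|^{|M|},&M=-1,-3,\dots,\\[8pt] \dfrac{(-1)^{k+1}}{(2k)!}\,p^{2k}\log|p|,&M=-2k,\ k\in\mathbb N_0 .\end{cases}$$
In the first line, $p^{-M}$ is as usual the value at $z=M$ of the analytic continuation of $|p|^{-z}$. Put $P_M(\mathbf x)=\frac{(-\pi)^k}{k!}|\mathbf x|^{2k}$ if $M=-2k$ with $k\in\mathbb N_0$, and $P_M=0$ otherwise. Write $(P_M*\phi)(\mathbf x)=\int P_M(\mathbf x-\mathbf y)\phi(\mathbf y)\,d\mathbf y$.

**Theorem 2.** *Let $m\ge1$ and $n\ge0$. Every Schwartz superfunction $\phi$ satisfies*
$$\phi(\mathbf x)=\frac1{(2\pi)^{M}}\int_{\mathbb R}\kappa_M(p)\Big(\int_{\mathbb S}R\phi(\mathbf w,p+\langle\mathbf x,\mathbf w\rangle)\Big)dp+(P_M*\phi)(\mathbf x).\tag{9}$$
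*Consequently, as tempered superdistributions,*
$$\delta(\mathbf y)=\frac1{(2\pi)^{M}}\int_{\mathbb S}\kappa_M(\langle\mathbf y,\mathbf w\rangle)+P_M(\mathbf y).\tag{10}$$

*Proof.* Take $F$ from (7). Put $A(r)=\int_{\mathbb S}F(r\mathbf w)$ and $Z(z)=\int_0^\infty r^{z-1}A(r)\,dr$. We continue $Z$ meromorphically and compute $Z(M)$ in two ways.

*Step 1: $Z$ is regular at $M$, and $Z(M)=(2\pi)^M(\phi-P_M*\phi)(\mathbf x)$.*

We use the expression (6) for $Z$. Its term $j=0$ converges for $\operatorname{Re}z>-2n$, and at $z=M$ it equals $\int F\,d\mathbf w=(2\pi)^M\phi(\mathbf x)$.

For $j\ge1$, the factor $\big(\frac{M-z}2\big)_j$ vanishes at $z=M$, with derivative $-\Gamma(j)/2$. Let $c_{j,l}$ be the Taylor coefficient of $\rho^{2l}$ in the even function $f_j$. The $j$-th integral in (6) has at most simple poles, located at $z=2j-2n-2l$, with residues $c_{j,l}$. Such a pole lies at $M$ only if $j=m/2+l$. As $j\le n$, this requires $M=-2k$ and $0\le l\le k$. For all other $M$, Step 1 is proved.

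For $M=-2k$ we obtain
$$Z(M)=(2\pi)^M\phi(\mathbf x)-B,\qquad B=\frac12\sum_{l=0}^k\Gamma\big(\tfrac m2+l\big)\,c_{m/2+l,\,l}.$$
Pizzetti's classical formula [GS, Ch. I, §3.9] says that, for smooth $g$ on $\mathbb R^m$, the Taylor coefficient of $\rho^{2l}$ in $\int_{S^{m-1}}g(\rho\omega)\,d\omega$ is
$$\frac{2\pi^{m/2}\,\Delta_w^lg(0)}{4^l\,l!\,\Gamma(m/2+l)} .$$
We also have
$$\int\frac{q^j}{j!}F\,d\eta=\frac{\pi^{-n}}{4^{n-j}(n-j)!}\,\Delta_\eta^{n-j}F\Big|_{\eta=0},$$
since both sides are $\pi^{-n}$ times the sum of the coefficients in $F$ of all products of $n-j$ of the pairs $\eta_1\eta_2,\dots,\eta_{2n-1}\eta_{2n}$. Hence
$$B=\sum_{l=0}^k\frac{\Delta_w^l\Delta_\eta^{k-l}F(0)}{(4\pi)^k\,l!\,(k-l)!}=\frac{\Delta_{\mathbf w}^kF(0)}{(4\pi)^k\,k!}.$$
Now $F(\mathbf w)=\int e^{i\langle\mathbf x-\mathbf y,\mathbf w\rangle}\phi(\mathbf y)\,d\mathbf y$. By (4) and the symmetry of $\langle\cdot,\cdot\rangle$, the operator $\Delta_{\mathbf w}$ multiplies this integrand by $-|\mathbf x-\mathbf y|^2$. So $B=(2\pi)^M(P_M*\phi)(\mathbf x)$.

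*Step 2: $Z(M)=\int\kappa_M(p)h(p)\,dp$, where $h(p)$ is the inner integral in (9).*

By Lemma 1(c), $h(p)=\frac1{2\pi}\int_{\mathbb R}e^{irp}A(r)\,dr$, so $h$ is even and Schwartz. For odd $M\ge1$ this gives directly
$$Z(M)=\tfrac12\int_{\mathbb R}r^{M-1}A(r)\,dr=(-1)^{(M-1)/2}\pi\,h^{(M-1)}(0).$$

For the other cases, recall that for $0<\operatorname{Re}z<1$ the Fourier transform of $\frac12|r|^{z-1}$ is $\Gamma(z)\cos(\pi z/2)|p|^{-z}$ [GS, Ch. II, §2]. Thus, as meromorphic functions,
$$Z(z)=\Gamma(z)\cos\frac{\pi z}2\int_{\mathbb R}|p|^{-z}h(p)\,dp .$$
For even $M\ge2$, set $z=M$. For $M\le0$, the factor $\Gamma(z)$ has a simple pole at $M$ with residue $(-1)^M/|M|!$. This pole is cancelled as follows.

- If $M$ is odd, the cosine vanishes at $M$, with derivative $-\frac\pi2(-1)^{(M-1)/2}$.
- If $M=-2k$, the cosine equals $(-1)^k$. Since $Z$ is regular at $M$, the integral vanishes there, that is, $\int p^{2k}h(p)\,dp=0$. Its derivative at $M$ is $-\int p^{2k}\log|p|\,h(p)\,dp$.

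In each case the value is $\int\kappa_Mh\,dp$. This proves (9).

Finally, the plane wave $\kappa_M(\langle\mathbf y,\mathbf w\rangle)$ acts on $\phi$ as $\int\kappa_M(p)R\phi(\mathbf w,p)\,dp$. For $n=0$ this is its definition. For general $n$, expand in $\beta$ and integrate by parts in $p$. So (10) is (9) at $\mathbf x=0$. ∎

**Comparison with [GSS, Theorems 4 and 5].** For $M\ge1$, formulas (9) and (10) are theirs, since $(M-1)!\,p^{-M}=(-\partial_p)^{M-1}p^{-1}$.

For $M=-2k$, their kernel differs from $\kappa_M$ by a multiple of $p^{2k}$, which contributes nothing by Step 2. Their polynomial term is
$$\frac{\Delta_{\mathbf w}^k\langle\mathbf y,\mathbf w\rangle^{2k}}{2^{2k-1}(k!)^2\,\sigma_{1-2k}},\qquad \sigma_{1-2k}=\frac{2\pi^{1/2-k}}{\Gamma(1/2-k)}=\frac{2\,(2k)!}{(-4\pi)^k\,k!}.$$
This equals $P_M(\mathbf y)$, because $\Delta_{\mathbf w}^k\langle\mathbf y,\mathbf w\rangle^{2k}=(2k)!\,|\mathbf y|^{2k}$.

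For $m=0$, where $R$ is not defined, their statements reduce to the immediate identity $P_{-2n}(\theta)=\pi^n\theta_1\cdots\theta_{2n}=\delta(\theta)$.

**Remark (the operator in Theorem 1).** If $M\ge1$, every term of (2) applied to (8) is an absolutely convergent integral, since the worst singularity is $|w|^{-2n}$. If $M$ is odd and negative, $|\mathbf w|^{1-M}$ is a polynomial. Then $R^*R\phi$ is Schwartz by (8), and the Riesz potentials of [GSS] apply to it directly.

If $M=-2k$, the individual terms may diverge, although the sum of their integrands is Schwartz. In the proof of their Theorem 6, [GSS] add exponents and collect equal powers of $-\Delta_x$, as (3) does. This rule should not be confused with continuing $a\mapsto(-\Delta)^aR^*R\phi$ analytically. By (8) and Lemma 2, that function equals $Z(2a+1)/\pi$ for $a>-\frac12$. By Step 1, its continuation to $a=\frac{M-1}2$ is $2^M\pi^{M-1}(\phi-P_M*\phi)$, which recovers $\phi$ only up to a polynomial.
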